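\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Estimators for Convex Models at High Confidence\\ via R\'enyi Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, with its exact leading constant, the minimax error margin $\Delta_n(\beta)$ for estimating an affine parameter $T(P)\in\R^k$, in any norm, over any convex class of distributions that is dominated or weakly compact. Let $\omega(s)$ be the largest Chebyshev radius of a set of parameters whose distributions lie within relative entropy $s$ of a common distribution. Our main result is that $\Delta_n(\beta)=(1+O(\eps))\,\omega(\log(1/\beta)/n)$ whenever $\log(1/\beta)\ge 50k\eps^{-2}\log^2(1/\eps)$. The constants are absolute and $n$ is arbitrary, so one formula covers the \emph{fixed-margin} regime, the high-confidence limit of the \emph{fixed-confidence} regime, and everything in between. The linear dependence on $k$ is necessary. The proof rests on a finite-sample Sanov bound that does not involve the sample space. Given $M$ convex classes and $\alpha\in(0,1)$, we construct an estimated distribution whose R\'enyi divergence $D_\alpha$ to the true class satisfies $\E e^{nD_\alpha}\le M^{\alpha/(1-\alpha)}$, up to a factor arbitrarily close to one. Both exponents are sharp. As an application we obtain the optimal error in both regimes for multivariate location and for linear regression under convex moment constraints. For regression with bounded noise variance and moderate margins, the optimal exponent is $-\log\max_{\|v\|=\Delta}\E\,(1+(Av)^2/\sigma^2)^{-1/2}$, where $A$ is the row of covariates.
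\end{abstract}

\section{Introduction}
\label{sec:intro}

We consider the problem of estimating a parameter $T(P)\in\R^k$ from independent observations $X_1,\dots,X_n\in\mc X$. Their common law $P$ is known only to belong to a model $\mc P$, and errors are measured in a given norm $\|\cdot\|$. An estimator $T_n$ attains the error margin $\Delta$ at confidence level $\beta$ if
\begin{equation}\label{eq:guarantee}
 P^n\bigl[\|T_n-T(P)\|>\Delta\bigr]\le\beta\qquad\forall P\in\mc P .
\end{equation}
We write $\Delta_n(\beta)$ for the infimum of the margins attainable at level $\beta$, and $\beta_n(\Delta)$ for the infimum of the levels attainable at margin $\Delta$.

We call $(\mc P,T)$ a \emph{convex model} if $\mc P$ is nonempty and convex, $T$ is affine, and one of the following holds:
\begin{enumerate}
\item[(R1)] $\mc P$ is dominated by a $\sigma$-finite measure;
\item[(R2)] $\mc X$ is Polish, $\mc P$ is weakly compact, and $T$ is weakly continuous.
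\end{enumerate}
Examples include means and second-moment matrices under raw moment bounds, values of smooth or monotone densities, and identifiable linear functionals in deconvolution, mixture and censoring problems with a known observation kernel.

For the mean of a real random variable in a symmetric moment class, \citet{vpz} recently found the exact exponential rate of $\beta_n(\Delta)$ when $\Delta$ is held fixed (the \emph{fixed-margin} regime). For several particular classes they also found the sharp constant in $\Delta_n(\beta)$ when first $n\to\infty$ and then $\beta\downarrow0$ (the \emph{fixed-confidence} regime), using a different limit argument for each class. They leave multivariate location and regression open. They also point out that the existing theory of general convex models loses constant factors.

Our central result removes those factors for all convex models and in both regimes. Let $\rad S:=\inf_c\sup_{x\in S}\|x-c\|$ be the Chebyshev radius of $S\subseteq\R^k$, with $\rad\emptyset=0$. Define the modulus
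\begin{equation}\label{eq:omega}
 \omega(s):=\sup_Q\ \rad\bigl\{T(P):P\in\mc P,\ \KL(Q\|P)\le s\bigr\},
\end{equation}
where $Q$ ranges over \emph{all} probability measures on $\mc X$. Theorem~\ref{thm:matching} states that for every convex model, every $n\ge1$ and every $\eps\in(0,1/10]$,
\begin{equation}\label{eq:main}
 (1-5\eps)\,\omega\Bigl(\frac{\log(1/\beta)}n\Bigr)\ \le\ \Delta_n(\beta)\ \le\ (1+12\eps)\,\omega\Bigl(\frac{\log(1/\beta)}n\Bigr)
\end{equation}
as soon as $\log(1/\beta)\ge50k\eps^{-2}\log^2(1/\eps)$. This condition involves neither the model, nor the norm, nor the sample size.

\subsection{Related Work}

\subsubsection{Convex Models}

For scalar $T$, \citet{dl} showed that a two-point Hellinger modulus governs the minimax rate. \citet[Theorem~3.1]{jn} construct, in finite-dimensional observation schemes, an estimator whose margin is within the factor $2\log(2/\beta)/\log(1/(4\beta))$ of the optimum. This factor tends to $2$ as $\beta\downarrow0$. \citet{pw} obtain universal constant factors on general sample spaces. For vector parameters, the pairwise testing method of \citet{lecam} and \citet{birge} also loses constant factors. Some loss is unavoidable for any bound based on pairs, as we recall in Section~\ref{sec:scalar}.

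\subsubsection{Large Deviations}

On a finite sample space, Sanov's theorem leads directly to~\eqref{eq:omega}: take for $Q$ the empirical distribution and report a Chebyshev center. \citet{ps} develop a general asymptotic decision theory of this kind, and multi-point Chernoff exponents also govern the exclusion of simple hypotheses \citep{mnw}. The form of~\eqref{eq:omega} is therefore the expected one at a fixed margin. The difficulty is to justify it uniformly. The method of types pays $|\mc X|\log(n+1)$ in the exponent, and under a continuous law the empirical distribution has infinite relative entropy. Finite-sample R\'enyi bounds for two composite hypotheses are studied by \citet{ve}.

\subsubsection{Heavy Tails}

\citet{catoni} attained the Gaussian constant for a real mean under a variance bound, and \citet{lm} attained the Gaussian order for vectors. When $\log(1/\beta)\gg k$, combining one-dimensional estimators costs Jung's factor $\sqrt{2k/(k+1)}$. \citet{ghp} showed that this factor can be improved.

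\subsection{Contributions}

\begin{enumerate}
\item \textbf{A Finite-Sample Sanov Bound.} We construct a substitute for the empirical distribution that is adapted to $M$ given convex classes (Theorem~\ref{thm:sanov}). The size of the sample space is replaced by $\log M$, with sharp constants. This gives two-sided bounds on the minimax error probability of every decision problem with finitely many convex hypotheses (Corollary~\ref{cor:decision}).
\item \textbf{Matching Error Margin (Main Contribution).} We prove~\eqref{eq:main} in Section~\ref{sec:lower}. For scalar parameters it shows that two points give the exact constant in every convex model, provided their separation is measured by Chernoff information (Corollary~\ref{cor:scalar}).
\item \textbf{Multivariate Location and Regression.} The same modulus is exact in both regimes for location and regression under centered convex moment constraints, which need not be symmetric (Theorem~\ref{thm:moment}). For regression with bounded noise variance we evaluate the exponent in closed form over an explicit range of margins (Theorem~\ref{thm:regression}).
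\end{enumerate}

\paragraph{Relation to prior work.}
The closest precedent for Theorem~\ref{thm:sanov} is \citet[Theorem~2]{ak}. They bound the cumulative squared Hellinger distance from a sequence of predictions to the true convex class by $\log(2M/\beta)$. We use their scheme of one weight per class, updated so that the total weight cannot grow. A Hellinger bound determines $\Delta_n(\beta)$ only up to a constant factor. What is new here is the sharp inequality at every R\'enyi order, together with a comparison of the orders on either side of one that makes it exact. The functions in our updates are e-variables, whose duality with information and R\'enyi projections onto a single class is developed by \citet{lrr}.

\section{Optimized Estimators}
\label{sec:upper}

Lower-case letters denote densities with respect to a common dominating measure. For $\gamma>0$, $\gamma\ne1$, put
\[
 H_\gamma(Q,P):=\int q^\gamma p^{1-\gamma},\qquad D_\gamma(Q\|P):=\frac{\log H_\gamma(Q,P)}{\gamma-1},
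\]
with $H_\gamma=\infty$ if $\gamma>1$ and $Q\not\ll P$. Let $D_1:=\KL$. The divergence $D_\gamma$ is non-decreasing in $\gamma$, and it is at most $\log b$ if $Q\le bP$ \citep{veh}. For a class $\mc C$ we write $D_\gamma(Q\|\mc C):=\inf_{P\in\mc C}D_\gamma(Q\|P)$.

A family of convex classes is \emph{regular} if each is dominated by a $\sigma$-finite measure, or if $\mc X$ is Polish and each is weakly compact. In Sections~\ref{ssec:convex} and~\ref{ssec:sanov} we fix a regular family of nonempty classes $\mc C_1,\dots,\mc C_M$ and an order $\alpha\in(0,1)$. We set
\[
 \eta:=\frac{1-\alpha}{\alpha},\qquad u_j(Q):=e^{-\eta D_\alpha(Q\|\mc C_j)}=\sup_{P\in\mc C_j}H_\alpha(Q,P)^{1/\alpha}\in[0,1].
\]

\subsection{A Convex Problem for One Observation}
\label{ssec:convex}

\begin{lemma}\label{lem:concave}
Each $u_j$ is concave.
\end{lemma}
\begin{proof}
Let $Q=\lambda_1Q_1+\lambda_2Q_2$ be a convex combination and let $P_1,P_2\in\mc C_j$. Put $v_i=\lambda_iH_\alpha(Q_i,P_i)^{1/\alpha}$ and $v=v_1+v_2$. We must show $u_j(Q)\ge v$, so assume $v>0$. The law $P=(v_1P_1+v_2P_2)/v$ lies in $\mc C_j$. H\"older's inequality, applied pointwise, gives $H_\alpha(Q,P)\ge\sum_iv_i^\alpha(v_i/v)^{1-\alpha}=v^\alpha$.
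\end{proof}

Maximizing $\sum_jw_j\log u_j(Q)$ for given weights $w$ is thus a convex problem. Its dual supplies one estimating function for each class.

\begin{lemma}[R\'enyi duality]\label{lem:duality}
Let $w$ be a probability vector with positive entries and let $\zeta>0$. There are a law $Q$ with all $u_j(Q)>0$ and measurable functions $g_j:\mc X\to(0,\infty)$ such that
\begin{equation}\label{eq:duality}
 \sup_{P\in\mc C_j}\E_Pg_j\le1\quad\forall j,\qquad\qquad
 \sum_{j=1}^M\frac{w_j}{u_j(Q)\,g_j(x)^\eta}\le1+\zeta\quad\forall x\in\mc X .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the multipliers.}
Let $\mc U$ be the set of $u\in[0,1]^M$ that lie coordinatewise below $(u_j(Q))_j$ for some $Q$. By Lemma~\ref{lem:concave} it is convex and contains $(1/M,\dots,1/M)$. Let $u^\star$ maximize $\sum_jw_j\log u_j$ over its closure. Then $u^\star$ has positive entries. With $c_j:=w_j/u_j^\star$, first-order optimality gives
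\begin{equation}\label{eq:foc}
 \sum_jc_ju_j(Q')\le1\qquad\text{for every law }Q'.
\end{equation}
Choose $Q$ with $u_j(Q)\ge u_j^\star/(1+\zeta)$ for all $j$. Choose $G$ with $G^{-\eta}\sum_jc_j\le\zeta$, and let
\[
 K:=\Bigl\{g\in(0,G]^M:\ \sum_jc_jg_j^{-\eta}\le1+\zeta\Bigr\}.
\]
This set is nonempty, convex and compact.

\emph{Step 2: fixed distributions.}
Fix $P_j\in\mc C_j$ and a probability vector $\lambda$. We find a measurable $g:\mc X\to K$ with $\sum_j\lambda_j\E_{P_j}g_j\le1$. Put $a_j=\lambda_jp_j$ and $S=\sum_jc_j^\alpha a_j^{1-\alpha}$, and define
\[
 g_j:=\min\bigl\{G,\ S^{1/\eta}(c_j/a_j)^\alpha\bigr\},
\]
with $g_j=G$ where $a_j=0$. Where $S>0$ we have $c_jg_j^{-\eta}\le c_jG^{-\eta}+c_j^\alpha a_j^{1-\alpha}/S$, and where $S=0$ all $g_j$ equal $G$. Hence $g$ takes values in $K$. Moreover $\sum_ja_jg_j\le S^{1/(1-\alpha)}$.

It remains to show that $Z:=\int S^{1/(1-\alpha)}\in(0,\infty)$ is at most one. Let $Q'$ have density $S^{1/(1-\alpha)}/Z$. By H\"older's inequality and~\eqref{eq:foc},
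\[
 Z^{1-\alpha}=\int(q')^\alpha S=\sum_jc_j^\alpha\lambda_j^{1-\alpha}H_\alpha(Q',P_j)\le\sum_j\bigl(c_ju_j(Q')\bigr)^\alpha\lambda_j^{1-\alpha}\le1 .
\]

\emph{Step 3: minimax.}
The vectors of measures $\nu=(\lambda_1P_1,\dots,\lambda_MP_M)$ from Step~2 form a convex set $\mc V$. The map $F(g,\nu)=\sum_j\int g_j\,\dd\nu_j$ is affine in each argument. For such a map on two convex sets, $\inf_g\sup_\nu F=\sup_\nu\inf_gF$ if one of the sets is compact and $F$ is continuous in that argument \citep{fan}.

In the dominated case, let $g$ range over the $K$-valued elements of $(L^\infty)^M$. They form a weak$^*$ compact convex set, and each has a version that is $K$-valued everywhere. In the other case $\mc V$ is weakly compact, and we let $g$ range over the continuous $K$-valued functions. This restriction leaves $\inf_gF(g,\nu)$ unchanged, since bounded continuous functions are dense in $L^1(\sum_j\nu_j)$ and the Euclidean projection onto $K$ is $1$-Lipschitz.

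In either case Step~2 yields a single $K$-valued $g$ with $\E_Pg_j\le1+\zeta$ for all $j$ and all $P\in\mc C_j$. Then $g/(1+\zeta)$ satisfies~\eqref{eq:duality} with $(1+\zeta)^{2+\eta}$ in place of $1+\zeta$. As $\zeta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{A Finite-Sample Sanov Bound}
\label{ssec:sanov}

\begin{theorem}[Finite-sample Sanov bound]\label{thm:sanov}
Let $\pi$ be a probability vector with positive entries, let $n\ge1$, and let $b>1$. There is a measurable estimator $\widehat Q$, taking finitely many values among the laws on $\mc X$, such that
\begin{equation}\label{eq:sanov}
 \E_{P^n}\exp\bigl(nD_\alpha(\widehat Q\|\mc C_j)\bigr)\ \le\ b\,\pi_j^{-\alpha/(1-\alpha)}\qquad\text{for all }j\text{ and all }P\in\mc C_j .
\end{equation}
\end{theorem}

\begin{proof}
Choose $\zeta>0$ with $(1+\zeta)^{2n/\eta}\le b$. There is a finite set $\mc W$ of positive probability vectors such that every probability vector $v$ satisfies $v\le(1+\zeta)w$ for some $w\in\mc W$. Indeed, fix an integer $N\ge M/\zeta$ and normalize the vectors $(\lfloor Nv_j\rfloor+1)_j$. For each $w\in\mc W$ fix a pair $(Q,g)$ as in Lemma~\ref{lem:duality}.

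Start from the weights $W_{j,0}=\pi_j$. Before observing $X_i$, take the first $w\in\mc W$ with $W_{j,i-1}\le(1+\zeta)w_j\sum_lW_{l,i-1}$ for all $j$. Call its pair $(Q_i,g_{\cdot,i})$, and set
\[
 W_{j,i}:=\frac{W_{j,i-1}}{u_j(Q_i)\,g_{j,i}(X_i)^\eta},\qquad\qquad \widehat Q:=\frac1n\sum_{i=1}^nQ_i .
\]
By~\eqref{eq:duality}, each step multiplies the total weight by at most $(1+\zeta)^2$. Thus $W_{j,n}\le(1+\zeta)^{2n}$ for every sample. By Lemma~\ref{lem:concave} and the arithmetic--geometric mean inequality, $u_j(\widehat Q)^n\ge\prod_iu_j(Q_i)$. Therefore
\[
 \exp\bigl(nD_\alpha(\widehat Q\|\mc C_j)\bigr)\le\prod_{i=1}^nu_j(Q_i)^{-1/\eta}
 =\Bigl(\frac{W_{j,n}}{\pi_j}\Bigr)^{1/\eta}\prod_{i=1}^ng_{j,i}(X_i)
 \le b\,\pi_j^{-1/\eta}\prod_{i=1}^ng_{j,i}(X_i).
\]
Each $g_{j,i}$ is chosen before $X_i$ is observed. Under $P\in\mc C_j$ the last product therefore has expectation at most one.
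\end{proof}

\begin{remark}[Dependent data]
The proof uses only that the conditional law of each observation, given the past, lies in $\mc C_j$. The bound~\eqref{eq:sanov} holds for every such process.
\end{remark}

Take $\pi$ uniform and $b=2$. By Markov's inequality, with probability at least $1-\beta$,
\[
 nD_\alpha(\widehat Q\|\mc C_j)\le\log\frac2\beta+\frac{\alpha}{1-\alpha}\log M .
\]
The coefficient of $\log(1/\beta)$ stays equal to one as $\alpha\uparrow1$. This is the source of the exact constant in~\eqref{eq:main}. Neither coefficient can be improved, even for classes $\mc C_j=\{P_j\}$ with one element.

\begin{proposition}[Sharpness]\label{prop:sharp}
Fix $\alpha\in(0,1)$.
\begin{enumerate}
\item[(i)] For $M=n2^n$ there are laws $P_1,\dots,P_M$ such that, as $n\to\infty$,
\[
 \inf_{\widehat Q}\max_j\E_{P_j^n}\,nD_\alpha(\widehat Q\|P_j)\ge(1-o(1))\frac{\alpha}{1-\alpha}\log M .
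\]
\item[(ii)] For every $c>1$ there are laws $P_1,\dots,P_M$ with $\inf_{\widehat Q}\max_j\E_{P_j^n}\exp(cnD_\alpha(\widehat Q\|P_j))\to\infty$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:proofs}. The laws in (i) do not depend on $\alpha$. Hence no bound of order $\log M$ holds for relative entropy itself, and the passage through orders $\alpha<1$ is necessary.

\subsection{From Distributions to Parameters}

To estimate $T(P)$ we cut the parameter space into small cells and apply Theorem~\ref{thm:sanov} with one class per cell. A crude preliminary estimator keeps the number of cells under control.

\begin{proposition}[Achievable margin]\label{prop:upper}
Let $(\mc P,T)$ be any model, let $0<h\le R$, and let $t\in(0,1)$. Suppose that some estimator attains the margin $R$ at level $\beta/2$. Let $(\mc P_z)_{z\in\R^k}$ be a regular family with $\mc P_z\supseteq\{P\in\mc P:\|T(P)-z\|\le h\}$, and put
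\[
 s':=\frac1n\Bigl(\log\frac4\beta+\frac kt\log\frac{5R}h\Bigr).
\]
Call a finite set $Z\subset\R^k$ of diameter at most $4R$ \emph{admissible} if some $Q$ satisfies $D_{1-t}(Q\|\mc P_z)<s'$ for all $z\in Z$. Then
\[
 \Delta_n(\beta)\le h+\sup\{\rad Z:Z\text{ admissible}\}.
\]
\end{proposition}

\begin{proof}
By a comparison of volumes, an $h$-separated subset of a ball of radius $r$ has at most $(1+2r/h)^k$ points. Let $\Gamma$ be a maximal $R$-separated subset of $\R^k$. For $y\in\Gamma$, let $Z_y$ be a maximal $h$-separated subset of the ball of radius $2R$ around $y$. Then $|Z_y|\le M_0:=(5R/h)^k$.

Apply Theorem~\ref{thm:sanov} to the nonempty classes $\mc P_z$, $z\in Z_y$, with $\alpha=1-t$, uniform weights and $b=2$. This gives $\widehat Q_y$. Let $T_y$ be a Chebyshev center of the admissible set $\{z\in Z_y:D_{1-t}(\widehat Q_y\|\mc P_z)<s'\}$. If there is no such $z$, let $T_y=y$. Finally, take the first $y\in\Gamma$ within distance $R$ of the preliminary estimate and report $T_y$.

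Fix $P\in\mc P$. Except with probability $\beta/2$, the selected $y$ is one of the at most $5^k\le M_0$ points of $\Gamma$ within $2R$ of $T(P)$. For each of these points fix $z\in Z_y$ within $h$ of $T(P)$. Then $P\in\mc P_z$, and $T_y$ has the claimed accuracy unless $D_{1-t}(\widehat Q_y\|\mc P_z)\ge s'$. By~\eqref{eq:sanov} this has probability at most $2M_0^{1/t-1}e^{-ns'}$. A union bound over $y$ gives $2M_0^{1/t}e^{-ns'}=\beta/2$.
\end{proof}

\section{Matching Lower Bound}
\label{sec:lower}

Orders below one bound the error from above. We now show that orders above one bound it from below, and that convexity makes the two bounds meet.

\subsection{A Multi-point Hypothesis Testing Lower Bound}

By Helly's theorem, if $\rad S>\Delta$ then some $k+1$ or fewer points of $S$ lie in no closed ball of radius $\Delta$. In particular $\rad S$ is the supremum of the radii of the finite subsets of $S$. We combine this with a standard change of measure.

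\begin{proposition}\label{prop:lower}
Let $(\mc P,T)$ be any model, let $\gamma>1$, and let $Q$ be any law. If $\Delta<\rad\{T(P):P\in\mc P,\ D_\gamma(Q\|P)\le s\}$, then
\[
 \beta_n(\Delta)\ge(k+1)^{-\gamma/(\gamma-1)}e^{-ns}.
\]
\end{proposition}
\begin{proof}
Choose $P_0,\dots,P_k\in\mc P$ with $D_\gamma(Q\|P_j)\le s$ whose parameters lie in no ball of radius $\Delta$. For any estimator, the events $E_j=\{\|T_n-T(P_j)\|>\Delta\}$ cover $\mc X^n$. Thus $Q^n(E_j)\ge1/(k+1)$ for some $j$. H\"older's inequality gives $Q^n(E_j)\le H_\gamma(Q,P_j)^{n/\gamma}P_j^n(E_j)^{(\gamma-1)/\gamma}$, that is,
\begin{equation}\label{eq:change}
 P_j^n(E_j)\ge Q^n(E_j)^{\gamma/(\gamma-1)}e^{-nD_\gamma(Q\|P_j)} .
\end{equation}
The claim follows.
\end{proof}

For finitely many hypotheses the upper and lower bounds take the same form. Consider a decision problem in which each action $a$ is correct for a set $S_a\subseteq\{1,\dots,M\}$ of classes. Testing, list decoding and the choice of a near-optimal decision are all of this type.

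\begin{corollary}[Finitely many convex hypotheses]\label{cor:decision}
Let $\mc C_1,\dots,\mc C_M$ be a regular family of nonempty classes. Let $\beta_n^\star$ be the minimax probability of an incorrect action, and put $r_\gamma:=\inf_Q\max_a\min_{j\notin S_a}D_\gamma(Q\|\mc C_j)$. For all $n\ge1$ and $0<\alpha<1<\gamma$,
\[
 M^{\gamma/(1-\gamma)}e^{-nr_\gamma}\ \le\ \beta_n^\star\ \le\ M^{\alpha/(1-\alpha)}e^{-nr_\alpha}.
\]
\end{corollary}
\begin{proof}
For the upper bound, choose $a$ to maximize $\min_{j\notin S_a}D_\alpha(\widehat Q\|\mc C_j)$. An error under $\mc C_j$ forces $D_\alpha(\widehat Q\|\mc C_j)\ge r_\alpha$. Apply~\eqref{eq:sanov} with uniform weights and let $b\downarrow1$.

For the lower bound let $s>r_\gamma$. There is a law $Q$ such that every action is incorrect for some $j$ with $D_\gamma(Q\|\mc C_j)<s$. The error events of these $j$ cover $\mc X^n$, so one has $Q^n$-probability at least $1/M$. Apply~\eqref{eq:change} and let $s\downarrow r_\gamma$.
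\end{proof}

\subsection{Vanishing Suboptimality Gap}

In general $D_{1+t}(Q\|P)$ can be infinite while $D_{1-t}(Q\|P)$ is small. The next lemma shows that a slight mixing of the competing laws closes this gap, however many of them there are.

\begin{lemma}[Comparison of orders]\label{lem:mixing}
Let $s>0$, $\eps\in(0,1/10]$ and $0<t\le\eps/\bigl(4(s+\log(1/\eps))\bigr)$. Suppose that $D_{1-t}(Q\|P_j)\le(1+\eps)s$ for $j=1,\dots,m$. Then there are a law $Q^\star$ and a convex combination $\bar P$ of $P_1,\dots,P_m$ such that
\[
 D_{1+t}(Q^\star\|P_j^\star)\le(1-\eps)s\quad\forall j,\qquad\text{where }P_j^\star:=(1-5\eps)P_j+5\eps\bar P .
\]
\end{lemma}

\begin{proof}
Write $s_1=(1+\eps)s$.

\emph{Step 1: a better center.}
We replace $Q$ by a power mean of the kind used by \citet{sibson}. Let $w$ minimize $\int(\sum_jw_jp_j^t)^{1/t}$ over probability vectors. Put $S=\sum_jw_jp_j^t$, $Z=\int S^{1/t}$ and $q'=S^{1/t}/Z$. H\"older's inequality gives
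\[
 Z^t\ge\int q^{1-t}S=\sum_jw_jH_{1-t}(Q,P_j)\ge e^{-ts_1}.
\]
Optimality of $w$ gives $\int S^{1/t-1}p_j^t\ge Z$ for every $j$. Here differentiation under the integral is justified by $S^{1/t-1}p_j^t\le\sum_lp_l$. Hence $H_{1-t}(Q',P_j)\ge Z^t\ge e^{-ts_1}$ for every $j$.

Let $\bar P=\sum_jw_jP_j$ and $P_j'=(1-\eps)P_j+\eps\bar P$. By Jensen's inequality $S^{1/t}\le\bar p$, so $Q'\le e^{s_1}\bar P$. Since $H_{1-t}(Q',\cdot)$ is concave, we obtain
\[
 D_{1-t}(Q'\|P_j')\le s_1,\qquad Q'\le BP_j',\qquad B:=e^{s_1}/\eps .
\]

\emph{Step 2: changing the order.}
For $Q\ll P$ let $F_\gamma(Q\|P)=\int p\,f_\gamma(q/p)$, where $f_\gamma(x)=\int_1^x(x-v)v^{\gamma-2}\,\dd v\ge0$. This $f$-divergence is jointly convex, and $H_\gamma=1+\gamma(\gamma-1)F_\gamma$. From $\log(1+x)\le x$ we get
\[
 (1-t)F_{1-t}\le D_{1-t},\qquad D_{1+t}\le(1+t)F_{1+t}.
\]
The integral formula shows that $f_{1+t}\le B^{2t}f_{1-t}$ on $[0,B]$. Therefore $F_{1+t}(Q'\|P_j')\le B^{2t}s_1/(1-t)$.

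\emph{Step 3: shrinking.}
Let $\lambda=(1-5\eps)/(1-\eps)\le e^{-4\eps}$ and $Q^\star=\lambda Q'+(1-\lambda)\bar P$. We have $P_j^\star=\lambda P_j'+(1-\lambda)\bar P$, so joint convexity of $F_{1+t}$ gives
\[
 D_{1+t}(Q^\star\|P_j^\star)\le\lambda\,\frac{1+t}{1-t}\,B^{2t}\,(1+\eps)s .
\]
The logarithm of $\frac{1+t}{1-t}B^{2t}$ is at most $t(3+2s_1+2\log(1/\eps))\le4t(s+\log(1/\eps))\le\eps$. The right-hand side is thus at most $e^{-2\eps}s\le(1-\eps)s$.
\end{proof}

We also need the preliminary estimator of Proposition~\ref{prop:upper}. It comes from the classical pairwise testing argument, which we give in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:pilot}
In a convex model the following hold for every $s>0$.
\begin{enumerate}
\item[(i)] $\omega(\lambda s)\ge\lambda\omega(s)$ for $\lambda\in(0,1]$, and $\omega(s)\ge(1-e^{-s})\rad T(\mc P)$.
\item[(ii)] If $ns\ge100k$ and $0<\omega(s)<\infty$, then some estimator attains the margin $21\omega(s)$ at level $e^{-ns}/2$.
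\end{enumerate}
\end{lemma}

\begin{theorem}[Matching]\label{thm:matching}
Let $(\mc P,T)$ be a convex model, let $n\ge1$, and let $\eps\in(0,1/10]$. If $L:=\log(1/\beta)$ satisfies $L\ge50k\eps^{-2}\log^2(1/\eps)$, then
\[
 (1-5\eps)\,\omega(L/n)\ \le\ \Delta_n(\beta)\ \le\ (1+12\eps)\,\omega(L/n).
\]
\end{theorem}

\begin{proof}
Write $s=L/n$ and $\ell=\log(1/\eps)$.

\emph{Step 1: the case $s>2\ell$.}
Let $\rho=\rad T(\mc P)$. Lemma~\ref{lem:pilot}(i) gives $(1-\eps)\rho\le\omega(s)\le\rho$, and a constant estimator gives $\Delta_n(\beta)\le\rho$. Fix $P_0\in\mc P$. Every $P\in\mc P$ satisfies $D_2(P_0\|(1-\eps)P+\eps P_0)\le\ell<s/2$. Since $(k+1)^{-2}e^{-L/2}>\beta$, Proposition~\ref{prop:lower} gives $\Delta_n(\beta)\ge(1-\eps)\rho$. Both claims follow.

From now on let $s\le2\ell$ and $t=\eps/(12\ell)$, so that Lemma~\ref{lem:mixing} applies. If the laws $P_j$ in that lemma belong to $\mc P$, then so do the $P_j^\star$. As $T$ is affine,
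\begin{equation}\label{eq:radius}
 \rad\{T(P_j^\star)\}_j=(1-5\eps)\rad\{T(P_j)\}_j .
\end{equation}

\emph{Step 2: the lower bound.}
Take any $Q$ and finitely many $P_j\in\mc P$ with $\KL(Q\|P_j)\le s$. They satisfy the hypothesis of Lemma~\ref{lem:mixing}. For every $\Delta$ below the radius~\eqref{eq:radius}, Proposition~\ref{prop:lower} with $\gamma=1+t$ gives
\[
 \beta_n(\Delta)\ge\exp\bigl(-2k/t-(1-\eps)L\bigr)>\beta,
\]
because $2k/t=24k\ell/\eps<\eps L$. The supremum over $Q$ and the $P_j$ yields $\Delta_n(\beta)\ge(1-5\eps)\omega(s)$.

\emph{Step 3: the upper bound.}
If $\omega(s)=\infty$ there is nothing to prove. If $\omega(s)=0$, then $T$ is constant by Lemma~\ref{lem:pilot}(i). Otherwise Lemma~\ref{lem:pilot}(ii) lets us apply Proposition~\ref{prop:upper} with $R=21\omega(s)$, $h=\eps\omega(s)$ and $\mc P_z=\{P\in\mc P:\|T(P)-z\|\le h\}$. These classes form a regular family. Since $\log(105/\eps)\le4\ell$,
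\[
 ns'\le L+\log4+48k\ell^2/\eps\le(1+\eps)L .
\]
For an admissible $Z$ we can therefore choose $Q$ and $P_z\in\mc P_z$ with $D_{1-t}(Q\|P_z)\le(1+\eps)s$ for all $z\in Z$. Lemma~\ref{lem:mixing} gives $\KL(Q^\star\|P_z^\star)\le s$. By~\eqref{eq:radius}, $(1-5\eps)(\rad Z-h)\le\omega(s)$. Hence
\[
 \Delta_n(\beta)\le2h+\frac{\omega(s)}{1-5\eps}\le(1+12\eps)\,\omega(s).\qedhere
\]
\end{proof}

\paragraph{Fixed-Margin Regime.}
Taking $\beta=e^{-ns}$ gives $\Delta_n(e^{-ns})\to\omega(s)$ for every $s>0$. The optimal exponent is thus the inverse of $\omega$. Precisely, if $\omega(s_1)<\Delta<\omega(s_2)$, then $s_1\le-\frac1n\log\beta_n(\Delta)\le s_2$ for all large $n$.

\paragraph{Fixed-Confidence Regime.}
As $\beta\downarrow0$ we have $\Delta_n(\beta)=(1+o(1))\,\omega(\log(1/\beta)/n)$, uniformly in $n$ and in the model. The sharp high-confidence constant is therefore always determined by the fixed-margin exponent. No limit law for the least-favorable distributions is needed.

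\section{Three Families of Models}
\label{sec:examples}

\subsection{Scalar Functionals}
\label{sec:scalar}

For two laws put $\psi(a)=\log\int_{pp'>0}p^a(p')^{1-a}$. Their Chernoff information is $C(P,P'):=-\min_{a\in[0,1]}\psi(a)$.

\begin{corollary}\label{cor:scalar}
For $k=1$ and the absolute value as norm, the modulus in Theorem~\ref{thm:matching} is
\[
 \omega(s)=\tfrac12\sup\bigl\{T(P)-T(P'):P,P'\in\mc P,\ C(P,P')\le s\bigr\}.
\]
\end{corollary}
\begin{proof}
On the line the radius is half the diameter. It therefore suffices to recall the classical identity $C(P,P')=\min_Q\max\{\KL(Q\|P),\KL(Q\|P')\}$. Jensen's inequality gives $a\KL(Q\|P)+(1-a)\KL(Q\|P')\ge-\psi(a)$ for $a\in(0,1)$, which is one direction. For the other, suppose $C(P,P')<\infty$, let $a$ minimize $\psi$, and take $q\propto p^a(p')^{1-a}$ on $\{pp'>0\}$. The two divergences equal $(a-1)\psi'(a)-\psi(a)$ and $a\psi'(a)-\psi(a)$, with one-sided derivatives at the endpoints. By optimality of $a$, both are at most $-\psi(a)$.
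\end{proof}

Chernoff information lies between $-\log H_{1/2}$ and $-2\log H_{1/2}$. This range corresponds to the factor $2$ left open by the Hellinger analysis of \citet{jn}.

For $k\ge2$ two points do not suffice. Let $e_0,\dots,e_k$ be the vertices of a regular simplex in Euclidean $\R^k$. For probability vectors $\lambda$ put $P_\lambda=e^{-s}\delta_*+(1-e^{-s})\sum_j\lambda_j\delta_j$ and $T(P_\lambda)=\sum_j\lambda_je_j$. The choice $Q=\delta_*$ shows that $\omega(s)$ is the circumradius of the simplex. This exceeds half its diameter by the factor $\sqrt{2k/(k+1)}$.

\subsection{Location and Regression on Moment Classes}
\label{sec:moment}

Let $X=(A,Y)$, where $Y\in\R^d$ and $A$ is a $d\times k$ matrix. The law of $A$ is known and compactly supported, and $\Pr[Av=0]=0$ for every $v\ne0$. Multivariate location is the case $A=I$, and linear regression is the case $d=1$.

Let $\phi:\R_+\to\R_+$ be convex with $\phi(0)=0$, $\phi(1)=1$ and $\phi(x)/x\to\infty$. Let $\mc N$ be a family of sublinear functions $N:\R^d\to\R_+$ that is uniformly bounded on the unit sphere. We assume that some finite sum of its members is positive away from the origin. The model $\mc P^\sigma$ consists of the laws $P$ with the given marginal for $A$ such that, for some $\theta=:T(P)\in\R^k$,
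\begin{equation}\label{eq:moment}
 \E_P[Y\mid A]=A\theta,\qquad \E_P\bigl[\phi\bigl(N(Y-A\theta)/\sigma\bigr)\bigm|A\bigr]\le1\quad\forall N\in\mc N .
\end{equation}
This covers moments of a norm, moments of all one-dimensional projections, and asymmetric tails. Because the moments are centered, $\mc P^\sigma$ is not convex. Its optimal error is nevertheless given by its modulus~\eqref{eq:omega}.

\begin{theorem}\label{thm:moment}
For the model $\mc P^\sigma$ and any norm on $\R^k$ the following hold.
\begin{enumerate}
\item[(i)] \emph{(Fixed margin.)} For every $s>0$, $\lim_{n\to\infty}\Delta_n(e^{-ns})=\omega(s)<\infty$.
\item[(ii)] \emph{(Fixed confidence.)} For every $\zeta>0$ there are $C$, depending only on $\zeta$, and $c>0$, depending also on the model, such that
\[
 (1-\zeta)\,\omega(L/n)\le\Delta_n(e^{-L})\le(1+\zeta)\,\omega(L/n)\qquad\text{whenever }Ck\le L\le cn .
\]
\end{enumerate}
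\end{theorem}

The proof is in Appendix~\ref{app:proofs}. A symmetric moment class of \citet{vpz} with a convex moment function is of the form~\eqref{eq:moment} after normalization. By their reduction to mirror pairs, its modulus is $\sup\{\Delta:r(\Delta)\le s\}$, where $r$ is their Hellinger exponent. Part~(ii) shows that inverting $r$ gives the sharp high-confidence margin for every such class.

\subsection{Regression with Bounded Variance}
\label{sec:variance}

Take $\phi(x)=x^2$ and $\mc N=\{|\langle u,\cdot\rangle|:|u|=1\}$, where $|\cdot|$ is the Euclidean norm. The moment constraint becomes $\mathrm{Cov}(Y\mid A)\preceq\sigma^2I$. Let $\|v\|_A:=(\E|Av|^2)^{1/2}$ be the prediction norm, and let $\kappa_0$ be a constant with $|Av|\le\kappa_0\|v\|_A$ on the support of $A$. We first bound the modulus to leading order.

\begin{lemma}\label{lem:variance}
In the norm $\|\cdot\|_A$, for $0<s<1/(2\kappa_0^2)$,
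\[
 \sigma\sqrt{2s}\le\omega(s)\le\sigma\sqrt{2s/(1-2\kappa_0^2s)} .
\]
\end{lemma}

\paragraph{Fixed-Margin Regime.}
For a scalar response the modulus can be computed exactly.

\begin{theorem}\label{thm:regression}
Let $d=1$, let $\|\cdot\|$ be any inner-product norm on $\R^k$, and put
\[
 r(\Delta):=-\log\max_{\|v\|=\Delta}\E\Bigl[\bigl(1+(Av)^2/\sigma^2\bigr)^{-1/2}\Bigr].
\]
Then $\omega(s)=r^{-1}(s)$ for $0<s\le1/(10\kappa_0^2)$. Consequently $-\frac1n\log\beta_n(\Delta)\to r(\Delta)$ whenever $0<r(\Delta)<1/(10\kappa_0^2)$.
\end{theorem}

Both proofs are in Appendix~\ref{app:variance}. In this range two hypotheses are least favorable, whatever the dimension. Conditionally on $A$ they are the two-atom pair of \citet{vpz}, whose exponent $\frac12\log(1+\Delta^2/\sigma^2)$ is the case $A\equiv1$.

\paragraph{Fixed-Confidence Regime.}
By Theorem~\ref{thm:moment}(ii) and Lemma~\ref{lem:variance}, the optimal margin in the prediction norm is $(1+o(1))\sigma\sqrt{2\log(1/\beta)/n}$ when $k\ll\log(1/\beta)\ll n$.

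This example also shows that the condition of Theorem~\ref{thm:matching} must grow linearly in $k$. Take $A=I$ and the Euclidean norm. The convex model $\mc K_{0,h}$ of~\eqref{eq:local} below contains $N(\theta,\sigma^2I)$ for $|\theta|\le h$. Its modulus is at most $(1+o(1))(\sigma+2h)\sqrt{2s}$ as $s\downarrow0$. The local asymptotic minimax theorem gives $\liminf_n\sqrt n\,\Delta_n(\beta)\ge\sigma\chi$, where $\chi^2$ is the upper $\beta$-quantile of the $\chi^2_k$ law. Now let $L=Ck$ and $k\to\infty$. By Cram\'er's theorem, $\chi^2/k$ tends to the root $x>1$ of $x-1-\log x=2C$. Thus $\chi^2/(2L)\to x/(2C)>1+1/(2C)$. For small $h$, the ratio of $\Delta_n(\beta)$ to $\omega(L/n)$ therefore stays away from one, however large the fixed constant $C$.

\section{Discussion}

\paragraph{Scope.}
Our results are exact to leading order as $\log(1/\beta)/k\to\infty$. They do not give the exact margin at a fixed level such as $\beta=0.05$. The estimators use knowledge of the model, and they use a number of cells that is exponential in $k$. We make no claim about computational efficiency.

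\paragraph{Open directions.}
Theorem~\ref{thm:matching} needs $L/k$ of order $\eps^{-2}\log^2(1/\eps)$, while the Gaussian example shows that order $\eps^{-1}$ is necessary. We do not know the optimal dependence on $\eps$. Nor do we know whether the closed form of Theorem~\ref{thm:regression} persists at all margins. Theorem~\ref{thm:moment} reduces that question to one about a single observation.

\section{Conclusions}

At high confidence, the minimax error for an affine parameter of a convex model is the largest Chebyshev radius of the image of a relative entropy ball. This holds at every sample size, with a relative error controlled by $k/\log(1/\beta)$ alone. Convexity enters twice. It yields a Sanov bound of R\'enyi order below one that is free of the sample space, and it permits the mixing that carries this bound to orders above one, where it becomes a lower bound. The same two steps give the optimal error for multivariate location and linear regression on convex moment classes.

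\appendix

\section{Deferred Proofs}
\label{app:proofs}

\subsection{Proofs of Section~\ref{sec:upper}}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(i) Let $\mu$ be uniform on $\{0,1\}^M$ and let $P_j$ have density $2x_j$. Draw the true index $J$ uniformly. Given the sample, $J$ is uniform on the set $S$ of coordinates that equal one in all $n$ observations. The variable $|S|-1$ is binomial with parameters $M-1$ and $2^{-n}$, so $|S|\to\infty$ in probability. For every $Q$, H\"older's inequality gives
\[
 \frac1{|S|}\sum_{j\in S}H_\alpha(Q,P_j)\le2^{1-\alpha}\Bigl\|\frac1{|S|}\sum_{j\in S}x_j\Bigr\|_{L^{1/(1-\alpha)}(\mu)} .
\]
The right-hand side tends to $2^{-\alpha}$ as $|S|\to\infty$. By Jensen's inequality and $D_\alpha\ge0$, every estimator has $\E D_\alpha(\widehat Q\|P_J)\ge(1-o(1))\frac{\alpha}{1-\alpha}\log2$. Finally, $\log M\sim n\log2$.

(ii) Let $P_j=(\delta_0+\delta_j)/2$ on $\{0,\dots,M\}$. Every $Q$ gives mass at most $1/M$ to some $j\ge1$. For that $j$ we have $H_\alpha(Q,P_j)\le2^{\alpha-1}(1+M^{-\alpha})$, so $D_\alpha(Q\|P_j)\ge d_M:=\log2-M^{-\alpha}/(1-\alpha)$. The sample consisting of zeros has probability $2^{-n}$ under every $P_j$. The maximal expectation is therefore at least $2^{-n}e^{cnd_M}$, which diverges if $M$ is large enough.
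\end{proof}

\subsection{Proofs of Section~\ref{sec:lower}}

\begin{proof}[Proof of Lemma~\ref{lem:pilot}]
(i) Fix $P_0\in\mc P$. Replace $Q$ by $\lambda Q+(1-\lambda)P_0$ and each $P$ by $\lambda P+(1-\lambda)P_0$. This multiplies radii by $\lambda$ and, by joint convexity, relative entropies by at most $\lambda$. For the second claim use $\KL(P_0\|(1-e^{-s})P+e^{-s}P_0)\le s$.

(ii) Write $\omega_0=\omega(s)$ and $L=ns$. For $P,P'\in\mc P$ let $v=1-H_{1/2}(P,P')=\frac12\|\sqrt p-\sqrt{p'}\|_2^2$. Bounding relative entropy by the $\chi^2$-divergence gives
\[
 \KL\Bigl(\frac{P+P'}2\Bigm\|\frac{3P+P'}4\Bigr)\le\frac14\int\frac{(p-p')^2}{p+p'}\le v .
\]
The same holds with $P$ and $P'$ exchanged. Together with (i), this gives
\begin{equation}\label{eq:separation}
 \|T(P)-T(P')\|\le4\omega(v)\le4\max\{1,v/s\}\,\omega_0 .
\end{equation}
Moreover $D_{1/2}(Q\|P)\ge\|\sqrt q-\sqrt p\|_2^2$. By the triangle inequality, $\max\{D_{1/2}(Q\|P),D_{1/2}(Q\|P')\}\ge v/2$ for every $Q$.

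By (i), the set $T(\mc P)$ is bounded. Take a maximal $\omega_0$-separated subset, and attach to each of its points $z$ the class $\{P\in\mc P:\|T(P)-z\|\le\omega_0\}$. Consider two points whose distance lies in $[m\omega_0,(m+1)\omega_0)$, with $m\ge20$ an integer. By~\eqref{eq:separation}, laws from their two classes have $v\ge(m-2)s/4$. Corollary~\ref{cor:decision} with $M=2$ and $\alpha=1/2$ then gives a test between the classes with error probability at most $3e^{-(m-2)L/8}$. Run one such test for each pair at distance at least $20\omega_0$. Report a point that loses none of its tests, or any point if there is none.

Let $z$ be a point whose class contains the true law. If $z$ wins all its tests, the reported point is within $20\omega_0$ of $z$, and hence within $21\omega_0$ of the true parameter. Since $(2m+3)^k\le e^{mL/100}$, the probability that $z$ loses a test is at most
\[
 \sum_{m\ge20}3(2m+3)^ke^{-(m-2)L/8}\le3\sum_{m\ge20}e^{-mL/10}\le6e^{-2L}\le\tfrac12e^{-L}.\qedhere
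\]
\end{proof}

\subsection{Proofs of Section~\ref{sec:moment}}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
The shifts $Y\mapsto Y+Av$ preserve $\mc P^\sigma$. Rescaling $Y$ shows that both $\omega$ and $\Delta_n$ are proportional to $\sigma$. Fix $\kappa$ with $N(Av)\le\kappa\|v\|$ for all $N\in\mc N$ and all $A$ in the support. By sublinearity and convexity, for $a,b>0$,
\begin{equation}\label{eq:triangle}
 \phi\Bigl(\frac{N(y+y')}{a+b}\Bigr)\le\frac a{a+b}\,\phi\Bigl(\frac{N(y)}a\Bigr)+\frac b{a+b}\,\phi\Bigl(\frac{N(y')}b\Bigr).
\end{equation}

\emph{Step 1: local convex models.}
Let $\mc K_{z,h}$ consist of the laws with the given marginal for $A$ such that
\begin{equation}\label{eq:local}
 \E[Y\mid A]=A\theta\ \text{ with }\|\theta-z\|\le h,\qquad \E\Bigl[\phi\Bigl(\frac{N(Y-Az)}{\sigma+\kappa h}\Bigr)\Bigm|A\Bigr]\le1\quad\forall N\in\mc N .
\end{equation}
This class is convex. By superlinearity of $\phi$ and the assumption on $\mc N$, the variable $Y$ is uniformly integrable over it. Hence the class is tight, and $T(P)=\E[A^\top A]^{-1}\E_P[A^\top Y]$ is affine and weakly continuous on it. The constraints, tested against nonnegative continuous functions of $A$, pass to weak limits by uniform integrability and lower semicontinuity. Thus $\mc K_{z,h}$ is a convex model of type (R2). By~\eqref{eq:triangle},
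\begin{equation}\label{eq:inclusion}
 \{P\in\mc P^\sigma:\|T(P)-z\|\le h\}\subseteq\mc K_{z,h}\subseteq\mc P^{\sigma+2\kappa h}.
\end{equation}

\emph{Step 2: mixing.}
Let $P_j\in\mc P^{\sigma'}$ be finitely many laws whose parameters have diameter at most $D$, and let $P_j^\star$ be as in Lemma~\ref{lem:mixing}. The parameter of $P_j^\star$ is within $5\eps D$ of $T(P_j)$ and within $D$ of every $T(P_l)$. Apply~\eqref{eq:triangle} to each component of the mixture. This gives $P_j^\star\in\mc P^{\sigma'+b}$ as soon as
\[
 \phi(5\eps\kappa D/b)+5\eps\,\phi(\kappa D/b)\le1 .
\]
For given $D$ and $b>0$ this holds for all small $\eps$. The identity~\eqref{eq:radius} remains valid.

\emph{Step 3: preliminary estimators.}
Least squares on $m\ge k$ observations has error $(\sum_iA_i^\top A_i)^{-1}\sum_iA_i^\top(Y_i-A_i\theta)$. The matrix is almost surely invertible, because $\Pr[Av=0]=0$ for $v\ne0$. Let $p(m,R)$ be the worst-case probability that this error exceeds $R/4$. By tightness, $p(k,R)\to0$ as $R\to\infty$. The weak law of large numbers holds uniformly over uniformly integrable families, so also $p(m,R)\to0$ as $m\to\infty$ for each $R>0$.

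Following \citet{ny}, split the sample into $\lfloor n/m\rfloor$ blocks. Report a block estimate that is within $R/2$ of more than half of the block estimates, or any of them if there is none. The error is below $R$ except with probability $(4p(m,R))^{\lfloor n/m\rfloor/2}$. We obtain two statements, each valid for all large $n$:
\begin{enumerate}
\item[(a)] for every $s_0>0$ there is an $R$ such that the margin $R$ is attained at level $e^{-ns_0}$;
\item[(b)] for every $R>0$ there is an $s_0>0$ such that the margin $R$ is attained at level $e^{-ns_0}$.
\end{enumerate}

\emph{Step 4: proof of (i).}
Take finitely many $P_j\in\mc P^\sigma$ with $\KL(Q\|P_j)\le s$, and fix $b>0$. Choose $\eps$ as in Step~2 and $t$ as in Lemma~\ref{lem:mixing}. That lemma and Proposition~\ref{prop:lower}, applied in $\mc P^{\sigma+b}$, give for large $n$
\[
 (1+b/\sigma)\,\Delta_n(e^{-ns})\ge(1-5\eps)\rad\{T(P_j)\}_j .
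\]
Letting $\eps\downarrow0$ and $b\downarrow0$, and taking the supremum over $Q$ and the $P_j$, gives $\liminf_n\Delta_n(e^{-ns})\ge\omega(s)$.

Conversely, take $R$ from (a) with $s_0=s+1$. In particular $\omega(s)\le R<\infty$. Fix $h\le R$ and $b>0$. Choose $\eps$ as in Step~2 with $D=6R$, and $t$ as in Lemma~\ref{lem:mixing}. Apply Proposition~\ref{prop:upper} with $\mc P_z=\mc K_{z,h}$. For large $n$ we have $s'\le(1+\eps)s$. For an admissible $Z$, Lemma~\ref{lem:mixing} then produces laws $P_z^\star\in\mc P^{\sigma+2\kappa h+b}$ with $\KL(Q^\star\|P_z^\star)\le s$. As in Step~3 of the proof of Theorem~\ref{thm:matching},
\[
 \limsup_n\Delta_n(e^{-ns})\le2h+\frac{\sigma+2\kappa h+b}{\sigma(1-5\eps)}\,\omega(s).
\]
Let $\eps$, $b$ and $h$ tend to zero.

\emph{Step 5: proof of (ii).}
Fix $\eps\in(0,1/10]$ and put $C=50\eps^{-2}\log^2(1/\eps)$ and $h=\eps\sigma/\kappa$. Let $\omega'$ and $\Delta_n'$ refer to the convex model $\mc K_{0,h}$. By~\eqref{eq:inclusion}, $\omega'\le(1+2\eps)\omega$ and $\Delta_n'\le(1+2\eps)\Delta_n$.

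Take $s_0$ from (b) with $R=h/2$. Part~(i) gives $\omega(s_0)\le h/2$. For $s\le s_0$, every set of laws appearing in~\eqref{eq:omega} can therefore be shifted into $\mc K_{0,h}$, so $\omega(s)\le\omega'(s)$. Choose $c\le s_0/2$ so small that $Ck\le cn$ forces $n$ to be large enough for (b). Let $Ck\le L\le cn$ and $\beta=e^{-L}$. Theorem~\ref{thm:matching} gives
\[
 (1+2\eps)\Delta_n(\beta)\ge\Delta_n'(\beta)\ge(1-5\eps)\,\omega(L/n).
\]
For the upper bound take a maximal $h/2$-separated subset of $\R^k$. Select a point $z$ of it within $h/2$ of the estimate from (b), and use a near-optimal estimator for $\mc K_{z,h}$ at level $\beta'=5^{-k}\beta/2$. Except with probability $e^{-ns_0}\le\beta/2$, the point $z$ is one of at most $5^k$ points within $h$ of the true parameter. The class $\mc K_{z,h}$ of each such point contains the true law. A union bound gives $\Delta_n(\beta)\le\Delta_n'(\beta')$. Since $\log(1/\beta')\le(1+\eps)L$, Theorem~\ref{thm:matching} and Lemma~\ref{lem:pilot}(i) yield
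\[
 \Delta_n(\beta)\le(1+12\eps)(1+\eps)(1+2\eps)\,\omega(L/n).
\]
It remains to choose $\eps$ small in terms of $\zeta$.
\end{proof}

\section{The Bounded Variance Modulus}
\label{app:variance}

By scaling we take $\sigma=1$. Both upper bounds start from the same reduction. Consider finitely many laws $P_j$ in the model with $\KL(Q\|P_j)\le s$, whose parameters $\theta_j$ have radius $\Delta>0$ in an inner-product norm. The center of the smallest enclosing ball is a convex combination of the points on its boundary. After a shift, and after discarding some of the laws, we may therefore assume
\[
 \|\theta_j\|=\Delta,\qquad\sum_jw_j\theta_j=0
\]
for a positive probability vector $w$. Let $p_j$ be the conditional density of $Y$ given $A$ under $P_j$, with respect to the sum of these conditional laws. Put $G=\prod_jp_j^{w_j}$ and $H(A)=\int G$. Jensen's inequality gives $\sum_jw_j\KL(Q\|P_j)\ge-\log\E H(A)$, so
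\begin{equation}\label{eq:H}
 \E H(A)\ge e^{-s}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
The laws $Y\mid A\sim N(A\theta,I)$, with $Q$ the law at $\theta=0$, give $\omega(s)\ge\sqrt{2s}$.

For the upper bound we use the inequality $x\log x-x+1\ge3(x-1)^2/(2(x+2))$, familiar from the proof of Pinsker's inequality. For any real $f_j$ it gives
\[
 G\log\frac G{p_j}-G+p_j\ge\frac{3(p_j-G)^2}{2(G+2p_j)}\ge f_j(p_j-G)-\frac{f_j^2(G+2p_j)}6 .
\]
Take $f_j=\lambda\langle A\theta_j,y\rangle$ with $\lambda=1/(1+\kappa_0^2\Delta^2)$. Then $\int f_jp_j=\lambda|A\theta_j|^2$, and $\int f_j^2p_l\le\lambda|A\theta_j|^2$ for every $l$. The last bound also holds with $G$ in place of $p_l$, since $G\le\sum_lw_lp_l$. Now average the display with weights $w_j$, using $\sum_jw_jG\log(G/p_j)=0$ and $\sum_jw_jf_j=0$, and integrate. The result is $1-\E H(A)\ge\lambda\Delta^2/2$. By~\eqref{eq:H}, $\Delta^2\le2s(1+\kappa_0^2\Delta^2)$, which is the claim.
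\end{proof}

The second proof uses the Karcher mean $\Lambda(M_1,\dots,M_m)$ of positive definite matrices with weights $w$. It is the unique positive definite solution of
\begin{equation}\label{eq:karcher}
 \sum_jw_j\log(\Lambda^{-1/2}M_j\Lambda^{-1/2})=0 .
\end{equation}
It is continuous, and it is monotone and jointly concave in the semidefinite order \citep{ll}. Directly from~\eqref{eq:karcher}, it is positively homogeneous and $\Lambda(c_1W,\dots,c_mW)=(\prod_jc_j^{w_j})W$ for scalars $c_j>0$.

\begin{proof}[Proof of Theorem~\ref{thm:regression}]
The function $r$ is continuous and increases strictly from $0$ to $\infty$.

\emph{Step 1: a least-favorable pair.}
Let $v$ attain the maximum in $r(\Delta)$ and put $a=\sqrt{1+(Av)^2}$. Given $A$, let $P_\pm$ be supported on $\{-a,a\}$ with mean $\pm Av$. Both have conditional variance one, and their affinity is $\E[1/a]=e^{-r(\Delta)}$. By symmetry, $q\propto\sqrt{p_+p_-}$ satisfies $\KL(Q\|P_\pm)=r(\Delta)$. Hence $\omega\ge r^{-1}$.

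For the reverse inequality we work in the setting of~\eqref{eq:H} and show $r(\Delta)\le s$. Since $s\le1/(10\kappa_0^2)$, Lemma~\ref{lem:variance} bounds the radius of the $\theta_j$ in the norm $\|\cdot\|_A$ by $1/(2\kappa_0)$. Fix a value of $A$. The numbers $m_j=A\theta_j$ then lie in an interval of length one.

\emph{Step 2: moment matrices.}
Let $V=(1,y)^\top$ and
\[
 M_j=\begin{pmatrix}1&m_j\\ m_j&1+m_j^2\end{pmatrix}\succeq\int VV^\top p_j,\qquad\Lambda=\Lambda\bigl((M_j)_j\bigr).
\]
For $\zeta>0$ put $W=VV^\top+\zeta I$. Jensen's inequality on the set $\{G>0\}$, followed by monotonicity, gives
\[
 \int GW=\int_{G>0}\Lambda\bigl((p_jW)_j\bigr)\preceq\Lambda\bigl((M_j+\zeta I)_j\bigr).
\]
Letting $\zeta\downarrow0$ and reading off the first entry, we obtain $H(A)\le\Lambda_{11}$.

Each $M_j$ has determinant one, and the trace of~\eqref{eq:karcher} shows that $\det\Lambda=1$. The eigenvalues of $\Lambda^{-1/2}M_j\Lambda^{-1/2}$ are therefore of the form $e^{\pm d_j}$. Put $u_j=\cosh d_j=\frac12\tr(\Lambda^{-1}M_j)$, and define $g$ by $g(\cosh x)=x/\sinh x$, with $g(1)=1$. A symmetric matrix $B$ with eigenvalues $e^{\pm x}$ has $\log B=g(\cosh x)(B-I\cosh x)$. Thus~\eqref{eq:karcher} reads
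\[
 \tau\Lambda=\sum_jw_j'M_j,\qquad\text{where}\quad w_j':=\frac{w_jg(u_j)}{\sum_lw_lg(u_l)},\quad\tau:=\sum_jw_j'u_j .
\]
In particular $\Lambda_{11}=1/\tau$. Let $\bar m=\sum_jw_j'm_j$. Taking determinants gives $\tau^2=1+\sum_jw_j'(m_j-\bar m)^2\in[1,5/4]$. Consequently
\[
 u_j=\frac{\tau^2+1+(m_j-\bar m)^2}{2\tau}\in[1,3/2].
\]

\emph{Step 3: a scalar inequality.}
Let $f(u)=(u-\tau)/\log(u/\tau)=\int_0^1u^x\tau^{1-x}\,\dd x$. For $u\ge\tau$ the integrand is non-decreasing in $x$, so $(\log f)'(u)\ge1/(2u)$. For $u<\tau$, concavity of $\log f$ gives $(\log f)'(u)\ge1/(2\tau)$. Hence $(\log f)'\ge1/3$ on $[1,3/2]$. On the other hand, $(\log g)'(\cosh x)=-(\coth x-1/x)/\sinh x\ge-1/3$, since $\coth x-1/x\le x/3$. Therefore $fg$ is non-decreasing on $[1,3/2]$, and
\[
 \log\frac{u_j}\tau=\frac{g(u_j)(u_j-\tau)}{f(u_j)g(u_j)}\le\frac{g(u_j)(u_j-\tau)}{f(\tau)g(\tau)} .
\]
By the definition of $\tau$, the right-hand side has $w$-average zero. With Step~2 this gives
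\begin{equation}\label{eq:logu}
 H(A)\le\frac1\tau\le\exp\Bigl(-\sum_jw_j\log u_j\Bigr).
\end{equation}

\emph{Step 4: reduction to pairs.}
The matrix $B=\sum_jw_jM_j/u_j$ has $\tr(\Lambda^{-1}B)=2$. By the arithmetic--geometric mean inequality,
\[
 1\ge\det B=\sum_{j,l}\frac{w_jw_l}{u_ju_l}\Bigl(1+\frac{(m_j-m_l)^2}2\Bigr).
\]
Define
\[
 \nu_{jl}:=w_jw_l\frac{\|\theta_j-\theta_l\|^2}{2\Delta^2}=w_jw_l\Bigl(1-\frac{\langle\theta_j,\theta_l\rangle}{\Delta^2}\Bigr),\qquad
 v_{jl}:=\Delta\frac{\theta_j-\theta_l}{\|\theta_j-\theta_l\|},
\]
where $v_{jl}$ is any vector of norm $\Delta$ if $\theta_j=\theta_l$. Neither quantity depends on $A$. Since $\sum_jw_j\theta_j=0$, the array $\nu$ is a probability distribution with both marginals equal to $w$. Moreover $\nu_{jl}(Av_{jl})^2=w_jw_l(m_j-m_l)^2/2$, and
\[
 \sum_{j,l}\frac{\nu_{jl}}{u_ju_l}=\Bigl(\sum_j\frac{w_j}{u_j}\Bigr)^2-\frac1{\Delta^2}\Bigl\|\sum_j\frac{w_j\theta_j}{u_j}\Bigr\|^2\le\sum_{j,l}\frac{w_jw_l}{u_ju_l}.
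\]
Therefore $\sum_{j,l}\nu_{jl}(1+(Av_{jl})^2)/(u_ju_l)\le\det B\le1$. Jensen's inequality turns this into
\[
 \sum_{j,l}\nu_{jl}\log\bigl(1+(Av_{jl})^2\bigr)\le2\sum_jw_j\log u_j .
\]
Combining this with~\eqref{eq:logu} and the convexity of the exponential, we find
\[
 H(A)\le\sum_{j,l}\nu_{jl}\bigl(1+(Av_{jl})^2\bigr)^{-1/2}.
\]
Every $v_{jl}$ has norm $\Delta$. Taking expectations and using~\eqref{eq:H} gives $e^{-s}\le e^{-r(\Delta)}$. This proves $\omega(s)=r^{-1}(s)$. The statement about $\beta_n(\Delta)$ now follows from Theorem~\ref{thm:moment}(i).
\end{proof}

\end{document}
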